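\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xg}{\mathbf{x}}
\newcommand{\yg}{\mathbf{y}}
\newcommand{\ig}{\mathbf{i}}
\newcommand{\cg}{\mathbf{c}}
\newcommand{\dg}{\mathbf{d}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\title{Cluster monomials and generic degrees:\\ a short proof of linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
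We give a short proof that the cluster monomials of $\C[N]$ are linearly independent, where $N$ is a maximal unipotent subgroup of a complex simple Lie group of any type. It rests on one observation: if the variables of a cluster are given rationally independent degrees, then the degrees are rationally independent in every cluster. The only result quoted in the proof is the Laurent phenomenon, and the argument applies to every cluster algebra of geometric type.
\end{abstract}

\section*{Abridged version}

Fomin and Zelevinsky conjectured that the cluster monomials of a cluster algebra are linearly independent \cite[Conjecture 4.16]{FZn}. A basic example is the ring $\C[N]$ of functions on a maximal unipotent subgroup of a simple Lie group, with the cluster structure coming from \cite{BFZ}. For this ring, the conjecture was proved with preprojective algebras, by Gei\ss, Leclerc and Schr\"oer in types $A$, $D$, $E$ \cite{GLS3} and by Demonet in types $B$, $C$, $F$, $G$ \cite{D}. It was later proved for skew-symmetric cluster algebras by categorification \cite{CKLP}, and for skew-symmetrizable ones by scattering diagrams \cite{GHKK}.

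The simplest earlier proof that we know is due to Cao \cite{Cao}. He shows that an inclusion between the Newton polytopes of two cluster monomials passes from one cluster to all the others. This uses the description of the Newton polytope of a product as a Minkowski sum, the support functions of polytopes, and the tropical points of the semifield of subtraction-free expressions. The purpose of this note is to replace these three ingredients by an induction of a few lines.

Give the variables of a cluster $\xg$ real degrees that are linearly independent over $\Q$. A mutation acts on the degrees by an invertible integer matrix, so they stay independent in every cluster. Hence the terms of a Laurent expansion, in whichever cluster, have distinct degrees, and the top one cannot cancel. Now let $u$ be a monomial in $\xg$, and suppose that a cluster monomial $v$ occurs in the expansion of $u$ in another cluster. Then $\deg v\le \deg u$. The same inequality holds for the opposite choice of initial degrees. Together, these two inequalities leave $u$ as the only possible monomial in the expansion of $v$ in $\xg$, and $v=u$ follows. This gives:

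\begin{maintheorem}
In every cluster algebra of geometric type, and in particular in $\C[N]$ for every Dynkin type, the set of cluster monomials is linearly independent over $\C$.
\end{maintheorem}

The complete proof is in Sections \ref{degrees} and \ref{cluster}. In \cite{D}, the theorem comes with a companion statement on rigid modules. For completeness we prove that statement too, in Section \ref{rigid}, on which nothing else depends.

\section{Definitions and notation}

Let $\mathcal F$ be a field of rational functions in $m$ variables over $\C$, and let $r\le m$. A \emph{seed} consists of algebraically independent generators $\yg=(y_1,\dots,y_m)$ of $\mathcal F$ and of an $m\times r$ integer matrix $(b_{ik})$ whose top $r\times r$ block is skew-symmetrizable. The \emph{mutation} at $k\le r$ is an involution on seeds \cite{FZ1}. It changes the matrix by a rule that we shall not need, keeps $y_i$ for $i\ne k$, and replaces $y_k$ by the element $y'_k$ defined by
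\begin{equation}\label{exchange}
 y_k\,y'_k=\prod_{b_{ik}>0}y_i^{b_{ik}}+\prod_{b_{ik}<0}y_i^{-b_{ik}}.
\end{equation}
As $b_{kk}=0$, the right-hand side does not involve $y_k$.

Fix an initial seed. The \emph{clusters} are the tuples $\yg$ obtained from it by sequences of mutations, and their entries are the \emph{cluster variables}. We include the frozen variables $y_{r+1},\dots,y_m$ among them. A \emph{cluster monomial} is an element of $\mathcal F$ of the form $\yg^a=y_1^{a_1}\cdots y_m^{a_m}$, with $\yg$ a cluster and $a\in\Z_{\ge0}^m$. The cluster algebra $\mathcal A$ is the $\C$-algebra generated by the cluster variables. We use the following result.

\medskip
\noindent\textbf{Laurent phenomenon} \cite[Theorem 3.1]{FZ1}\textbf{.}
\emph{For every cluster $\yg$, all cluster variables belong to $\Z[y_1^{\pm1},\dots,y_m^{\pm1}]$.}
\medskip

The cluster structure of $\C[N]$ is the case where $\mathcal F=\C(N)$ and the initial seed is formed by the generalized minors attached to a reduced expression of the longest element of the Weyl group \cite{BFZ}. No special property of this seed will be used.

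\section{Generic degrees and mutations}\label{degrees}

Call a family of real numbers \emph{generic} if it is linearly independent over $\Q$. Fix a cluster $\xg$ and a generic $w\in\R^m$. Give the Laurent monomial $\xg^b$ the degree $w\cdot b$, so that distinct monomials have distinct degrees. For a nonzero Laurent polynomial $P$ in $\xg$, let $\deg_w P$ be the largest degree of a monomial occurring in $P$.

The top term of a product is the product of the top terms, so $\deg_w(P/Q)=\deg_wP-\deg_wQ$ defines $\deg_w$ on $\mathcal F\setminus\{0\}$. Nonzero constants have degree $0$, and
\begin{equation}\label{rules}
\begin{aligned}
 \deg_w(fg)&=\deg_wf+\deg_wg,\\
 \deg_w(f+g)&=\max(\deg_wf,\deg_wg)\quad\text{if }\deg_wf\ne\deg_wg.
\end{aligned}
\end{equation}
For the second rule, write $f$ and $g$ over a common denominator.

\begin{proposition}\label{generic}
Let $\yg$ be any cluster.
\begin{enumerate}
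 \item The family $(\deg_wy_1,\dots,\deg_wy_m)$ is generic.
 \item If $f=\sum_a c_a\yg^a$ is a nonzero Laurent polynomial in $\yg$, then
 $\deg_wf=\max\{\deg_w\yg^a\mid c_a\ne0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a given cluster, (i) says that the monomials $\yg^a$ have pairwise distinct degrees, so it implies (ii) by \eqref{rules}.

Statement (i) holds for $\xg$. Assume it for $\yg$, and mutate at $k$. By (ii), the right-hand side of \eqref{exchange} has the degree of one of its monomials. Thus there are integers $a_i$ such that
$$\deg_wy'_k=-\deg_wy_k+\sum_{i\ne k}a_i\deg_wy_i .$$
The $m$ degrees therefore span the same $\Q$-vector space before and after the mutation, and (i) holds for the new cluster.
\end{proof}

\section{Cluster monomials}\label{cluster}

For each cluster monomial $v$, choose a cluster $\yg$ in which $v$ is a monomial. For $f\in\mathcal A$, let $\lambda_v(f)$ be the coefficient of that monomial in the Laurent expansion of $f$ in $\yg$. This defines a linear form $\lambda_v$ on $\mathcal A$.

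\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
 \item For all cluster monomials $u$ and $v$, we have $\lambda_v(u)=1$ if $u=v$, and $\lambda_v(u)=0$ otherwise.
 \item The set of cluster monomials of $\mathcal A$ is linearly independent over $\C$. In particular, this holds for $\C[N]$ in every Dynkin type.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Clearly $\lambda_v(v)=1$. Suppose that $\lambda_v(u)\ne0$. Write $u=\xg^a$ for some cluster $\xg$, take a generic $w$, and define $\deg_w$ from $\xg$. Let $\xg^b$ be any monomial occurring in the expansion of $v$ in $\xg$. Since $v$ occurs in the expansion of $u$ in $\yg$, Proposition \ref{generic}(ii) gives the second inequality in
$$w\cdot b\ \le\ \deg_wv\ \le\ \deg_wu\ =\ w\cdot a .$$
The vector $-w$ is generic as well, so we also have $-w\cdot b\le-w\cdot a$. Hence $w\cdot b=w\cdot a$, that is, $b=a$.

Thus $v=cu$ for an integer $c$. As $c\,\lambda_v(u)=\lambda_v(v)=1$ and $\lambda_v(u)$ is an integer, $c=\pm1$. By \eqref{exchange} and induction, every cluster variable takes a positive value at $\xg=(1,\dots,1)$. So $c=1$ and $v=u$.

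(ii) Applying $\lambda_v$ to a linear relation $\sum_uc_uu=0$ gives $c_v=0$.
\end{proof}

Point (i) is a form of the proper Laurent monomial property, and the deduction of (ii) from it is due to Cerulli Irelli and Labardini-Fragoso \cite{CL}. The idea of carrying an inequality from the cluster of $v$ to the cluster of $u$ is found in \cite[\S2]{Cao}, as is the determination of $c$. On subtraction-free expressions, $\deg_w$ is one of the tropical points used there. Valuations attached to a seed appear in \cite{FO}, and the recursion in Proposition \ref{generic} is analogous to the one for $\mathbf g$-vectors \cite{FZ4}. What we add is that the two generic weights $\pm w$ suffice, and that their genericity, which survives mutation, is enough to prevent cancellation.

\medskip
In particular, the signs in \eqref{exchange} served only to exclude $v=-u$. Replace $\Z$ by an integral domain $R$, $\C$ by its field of fractions, and the right-hand side of \eqref{exchange} by any nonzero Laurent polynomial in the $y_i$, $i\neq k$. If the Laurent phenomenon holds over $R$, the same proof shows that $\lambda_v(u)\ne0$ forces $v\in R^\times u$. The cluster monomials, counted up to units of $R$, are then linearly independent over $R$. This applies to all the Laurent phenomenon algebras of Lam and Pylyavskyy \cite{LP}, which are treated in \cite{Cao} under the assumption that the changes of cluster are subtraction-free.

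\section{Complement: symmetric rigid modules}\label{rigid}

The first point of the theorem of \cite[\S3]{D} concerns linear forms attached to all symmetric rigid modules, whether or not they can be reached by mutation. We prove it by a variant of the triangularity argument of \cite{L1} and \cite{D}. The vector bundles that appear come from Lusztig \cite[\S12]{L2}.

\medskip
Take a simply-laced Dynkin diagram and an automorphism $\sigma$ of order $n$, such that no $\sigma$-orbit $\ig$ contains two adjacent vertices. Let $\tilde{\mathfrak n}$ be the positive part of the associated Lie algebra, with Chevalley generators $e_i$. For a suitable choice of these data, the Lie algebra $\mathfrak n$ of $N$ is the subalgebra generated by the elements $e_\ig=\sum_{i\in\ig}e_i$ \cite[7.9]{Kac}. We write $e^{(c)}=e^c/c!$.

Let $\Lambda$ be the preprojective algebra of a $\sigma$-stable orientation of the diagram. Its simple modules $S_i$ are indexed by the vertices, and all modules are taken finite-dimensional. In a module $X$, the arrows leaving and entering a vertex $i$ give maps
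$$X_i\xrightarrow{\ \out_i\ }\bigoplus_{h\text{ adjacent to }i}X_h\xrightarrow{\ \inc_i\ }X_i .$$
With the usual signs included in $\inc_i$, the relations of $\Lambda$ read $\inc_i\circ\out_i=0$. A module $X$ is \emph{rigid} if $\Ext^1_\Lambda(X,X)=0$. We quote two classical facts.
\begin{itemize}
 \item[(A)] For each module $X$ there is a linear form on $U(\tilde{\mathfrak n})$ whose value at $e_{i_1}^{(c_1)}\cdots e_{i_k}^{(c_k)}$ is the Euler characteristic of the variety of chains of submodules $0=X^0\subseteq\dots\subseteq X^k=X$ with $X^j/X^{j-1}\simeq S_{i_j}^{c_j}$ \cite{L2,L1}. (Reading the word backwards is an equivalent convention.)
 \item[(B)] The orbit of a rigid module is open in the variety of modules with the same dimension vector (Voigt's lemma, see \cite{Ga}).
\end{itemize}

Let $\varepsilon_X$ be the restriction to $U(\mathfrak n)$ of the form in (A). It vanishes on all homogeneous components except the one of degree $\dg(X)=(\sum_{i\in\ig}\dim X_i)_\ig$. Put $S(X)=\bigoplus_{k=0}^{n-1}\sigma^k(X)$. The forms considered in \cite{D} are the $\varepsilon_X$ with $S(X)$ rigid, one for each isomorphism class of $S(X)$. They are relabelled there by stable rigid modules over a second preprojective algebra, through the correspondence of \cite[\S2]{D}. We keep the labelling by $X$.

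\begin{proposition}
Let $\mathcal X$ be a set of modules such that the $S(X)$, $X\in\mathcal X$, are rigid and pairwise non-isomorphic. For each $X\in\mathcal X$ there is $f_X\in U(\mathfrak n)$, homogeneous of degree $\dg(X)$, such that $\varepsilon_X(f_X)=1$ and $\varepsilon_Y(f_X)=0$ for all $Y\in\mathcal X\setminus\{X\}$.
\end{proposition}

\begin{proof}
The homogeneous components of $U(\mathfrak n)$ are finite-dimensional, so it is enough to show that the $\varepsilon_X$, $X\in\mathcal X$, are linearly independent.

\smallskip
\emph{Triangularity.} Fix a sequence $\ig_1,\ig_2,\dots$ in which every orbit appears infinitely often. For a finitely supported sequence $\cg$ of nonnegative integers, put $e^{(\cg)}=e_{\ig_1}^{(c_1)}e_{\ig_2}^{(c_2)}\cdots$. The $e_i$ with $i$ in a given orbit commute, and a module supported on one orbit is semisimple. So, by (A), $\varepsilon_X(e^{(\cg)})$ is the Euler characteristic of the variety of chains from $0$ to $X$ whose $j$-th layer $X^j/X^{j-1}$ is supported on $\ig_j$ and has dimension $c_j$.

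Define the \emph{greedy chain} of $X$ by taking for $X^j/X^{j-1}$ the largest submodule of $X/X^{j-1}$ supported on $\ig_j$. It reaches $X$, because every nonzero module contains some $S_i$. Let $\cg(X)$ be the sequence of dimensions of its layers. Any other chain with layers supported on $\ig_1,\ig_2,\dots$ has a smaller layer at the first place where the two differ. Hence, for the lexicographic order,
$$\varepsilon_X(e^{(\cg(X))})=1\qquad\text{and}\qquad\varepsilon_X(e^{(\cg)})=0\quad\text{if }\cg>\cg(X).$$
It now suffices to show that the sequences $\cg(X)$, $X\in\mathcal X$, are distinct.

Greedy chains are compatible with direct sums and with $\sigma$. So the $j$-th greedy layer of $S(X)$ has dimension $n\,c_j(X)/\#\ig_j$ at each vertex of $\ig_j$. We are reduced to proving that two rigid modules whose greedy layers have the same dimension vectors are isomorphic.

\smallskip
\emph{Irreducibility.} Fix a flag $0=V^0\subseteq\dots\subseteq V^k=V$ of vector spaces graded by the vertices, whose layers have these dimension vectors. Let $Z_j$ be the set of module structures on $V/V^j$ whose greedy chain for $\ig_{j+1},\ig_{j+2},\dots$ is the image of this flag. These sets are nonempty, and $Z_k$ is a point. We show by descending induction that they are irreducible varieties.

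Put $W=V^j/V^{j-1}$ and fix a graded splitting $V/V^{j-1}\simeq W\oplus V/V^j$. A point of $Z_{j-1}$ is a module structure for which $W$ is a submodule, the quotient $Y$ lies in $Z_j$, and $Y$ has no nonzero submodule supported on $\ig_j$. The last condition says that $\out_i^Y$ is injective for all $i\in\ig_j$, so it defines an open subset of $Z_j$.

Fix $Y$ in this open subset. All arrows must vanish on $W$, since $\ig_j$ contains no adjacent vertices. It remains only to choose, for each $i\in\ig_j$, the component of $\inc_i$ with values in $W_i$. The relation at $i$ requires this component to vanish on the image of $\out_i^Y$, and the other relations impose no condition. The choices thus form the vector space
$$\bigoplus_{i\in\ig_j}\Hom_\C(\coker\out_i^Y,\,W_i),$$
whose dimension does not depend on $Y$. So $Z_{j-1}$ is a vector bundle over a nonempty open subset of $Z_j$, and it is irreducible.

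By (B), the orbits of our two rigid modules meet $Z_0$ in nonempty open subsets. These subsets intersect because $Z_0$ is irreducible, so the two modules are isomorphic.
\end{proof}

\end{document}
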